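\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\wedge}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\numberwithin{equation}{section}

\title[Proper intersections by regularization]{On proper intersections of nice cycles\\ by regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Samuelsson Kalm have shown that the proper intersection of nice cycles on a reduced
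analytic space can be computed intrinsically from $\dbar$-potentials. We deduce all parts of their theorem from one
lemma about the ordinary regularization of a cycle by convolution. Their global
intersection formula follows as well, with one hypothesis removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a reduced analytic space of pure dimension $n$. Our cycles have rational coefficients and pure codimension.
We write $|\mu|$ for the support of a cycle $\mu$ and $[\mu]$ for its Lelong current. Cycles of codimensions
$\kappa_1,\ldots,\kappa_r$ intersect properly if each component of the intersection of their supports has codimension
$\kappa_1+\cdots+\kappa_r$. In a manifold such cycles have a classical intersection product, see \cite{Ch,Fult}.

For singular $Y$, Andersson and Samuelsson Kalm, \cite{AS}, call an effective cycle $\mu$ \emph{nice} if $Y$ can locally
be embedded in an open set $\Omega\subset\C^N$ so that $\mu$ is the proper intersection $A\cdot Y$ of $Y$ and an
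effective cycle $A$ in $\Omega$. Such an $A$ is a \emph{representative} of $\mu$. If two nice cycles $\mu_1,\mu_2$
intersect properly, then their product is the nice cycle given locally by
\begin{equation}\label{product}
\mu_2\cdot\mu_1=A_2\cdot A_1\cdot Y,
\end{equation}
where $A_1,A_2$ are representatives in the same $\Omega$.

The main theorem of \cite{AS} expresses this product in terms of currents on $Y$ alone. A \emph{good $\dbar$-potential} of
a cycle $\mu$ of codimension $\kappa\ge1$ is a pseudomeromorphic $(\kappa,\kappa-1)$-current $u$ on $Y$, smooth in
$Y\setminus|\mu|$, with $\dbar u=[\mu]$. Pseudomeromorphic currents, and their restrictions $\one_Z$ to
subvarieties $Z$, are recalled in Section~\ref{prel}.

\begin{thm}[{\cite[Theorem~1.1]{AS}}]\label{main1}
The following holds on any reduced analytic space $Y$ of pure dimension.
\begin{itemize}
\item[(i)] A nice cycle of positive codimension has a good $\dbar$-potential near each point.
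\item[(ii)] Let $\mu_1,\mu_2$ be nice cycles and let $u_2$ be any good $\dbar$-potential of $\mu_2$. Then the current
$u_2\w[\mu_1]$ in $Y\setminus|\mu_2|$ has exactly one pseudomeromorphic extension $T$ to $Y$ with
$\one_{|\mu_2|}T=0$. It is again denoted by $u_2\w[\mu_1]$.
\item[(iii)] If in addition $\mu_1$ and $\mu_2$ intersect properly, then $\dbar(u_2\w[\mu_1])=[\mu_2\cdot\mu_1]$.
\end{itemize}
\end{thm}

The condition $\one_{|\mu_2|}T=0$ is the sense in which uniqueness is understood in \cite[Section~3]{AS}; without it one
could add to $T$ any pseudomeromorphic current supported in $|\mu_2|$.

The purpose of this note is to give a simpler proof. The idea is to leave $u_2$ untouched and regularize the other factor.
Let $A$ represent $\mu_1$ and let $A_\e$ be the usual convolution of $[A]$ in $\C^N$. We show that $A_\e\w\tau$ has a
pseudomeromorphic limit on $Y$ for \emph{every} pseudomeromorphic current $\tau$ on $Y$. For $\tau=u_2$ this gives the
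extension in (ii), and (iii) comes down to the computation
\begin{equation}\label{idea}
\dbar(u_2\w[\mu_1])=\dbar\lim_{\e\to0}A_\e\w u_2=\lim_{\e\to0}A_\e\w[\mu_2]=[A\cdot\mu_2]=[\mu_2\cdot\mu_1].
\end{equation}
The lemma that provides the limit also gives (i), on taking $\tau=1$.

The same computation yields a global formula. It is \cite[Theorem~1.3]{AS}, where
$\alpha_2,\ldots,\alpha_r$ are in addition assumed to have smooth local $\dbar$-potentials.

\begin{thm}\label{main2}
Let $Y$ be compact with a K\"ahler form $\omega$. Let $\mu_1,\ldots,\mu_r$ be nice cycles of positive codimensions
$\kappa_1,\ldots,\kappa_r$ with sum $\kappa\le n$, such that $\mu_1,\ldots,\mu_k$ intersect properly for each $k\le r$.
Suppose that $\dbar a_j=[\mu_j]-\alpha_j$, where $\alpha_j$ is a smooth form and $a_j$ is a pseudomeromorphic
$(\kappa_j,\kappa_j-1)$-current that is smooth outside $|\mu_j|$. Then
\begin{equation}\label{bezout}
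\int_Y[\mu_r\cdots\mu_1]\w\omega^{n-\kappa}=\int_Y\alpha_r\w\cdots\w\alpha_1\w\omega^{n-\kappa}.
\end{equation}
\end{thm}

The only earlier proof of Theorem~\ref{main1} that we know of is the one in \cite{AS}. It has four stages. A product
$u_2\w u_1$ of two potentials is constructed from a residue current of the diagonal in $Y\times Y$ (Proposition~3.2 there).
The resulting product of cycles is shown to be commutative, which allows one to change the potential (Proposition~3.4).
The theory is then identified with the classical one on manifolds (Section~4). Finally, potentials and products are
transferred from ambient space to $Y$ (Proposition~5.11 and the proof following it), using a criterion from \cite{A} for a current
to be pseudomeromorphic on a subvariety. Here no two potentials are multiplied, no potential is exchanged for another,
manifolds need no separate treatment, and that criterion is not used. We rely on no result from \cite{AS}, only on the
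general rules in Section~\ref{pm} and on classical intersection theory in $\C^N$.

The tools in our lemma are not new. That convolution with the Bochner--Martinelli kernel preserves pseudomeromorphic
currents in $\C^N$ is in \cite[Section~5]{AWreg}. The truncated kernel, the fact that its $\dbar$ is an approximate
identity, and the treatment of the cutoff function are taken from \cite[Lemma~4.1 and Section~4.1]{AS}, where they are
applied to cycles in a manifold; this is the closest earlier argument. The blowup step is a special case of
\cite[Theorem~4.8]{AW}. Operators with formal properties like those of $\tau\mapsto\lim A_\e\w\tau$ appear for complete
intersections in \cite[Section~2.2]{AS}, and in the pullback construction on manifolds in \cite{SK}. What we add is to let
the kernel act on $\C^N\times Y$, with an arbitrary pseudomeromorphic current in the second factor, and to notice that the
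theorem then reduces to \eqref{idea}.

\smallskip
Section~\ref{prel} lists the results that we quote. The lemma is proved in Section~\ref{reg},
Theorem~\ref{main1} in Section~\ref{nice}, and Theorem~\ref{main2} in Section~\ref{global}.

\section{Some facts about currents and cycles}\label{prel}

If $Y$ is a subvariety of an open set $\Omega\subset\C^N$, then the smooth forms on $Y$ are the restrictions to $Y_{reg}$
of smooth forms in $\Omega$, and currents on $Y$ act on those with compact support. Equality and convergence of currents on
$Y$ can therefore be checked on their direct images in $\Omega$. When an ambient form is multiplied by a current on $Y$, its
restriction to $Y$ is understood.

\subsection{Pseudomeromorphic currents}\label{pm}

Let $X$ be a reduced space of pure dimension. A current on $X$ is pseudomeromorphic if it is locally a finite sum of direct
images, under compositions of modifications, projections of products, and open inclusions, of currents
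\[
\xi\w\frac1{t_1^{m_1}}\cdots\frac1{t_k^{m_k}}\,\dbar\frac1{t_{k+1}^{m_{k+1}}}\w\cdots\w\dbar\frac1{t_\ell^{m_\ell}},
\]
where the $t_j$ are coordinates and $\xi$ is a test form. The space $\PM(X)$ of such currents contains the smooth forms and
is stable under $\dbar$ and under multiplication by smooth forms. We need the following rules; the numbers refer to \cite{AW}.

\begin{itemize}
\item[(P1)] Tensor products of pseudomeromorphic currents are pseudomeromorphic. So is the direct image of a
pseudomeromorphic current under a projection $W\times X\to X$ that is proper on its support (Lemmas~2.12 and~2.13).

\item[(P2)] If $\pi\colon\widetilde X\to X$ is a modification, then $\pi_*$ maps $\PM(\widetilde X)$ onto $\PM(X)$
(Proposition~2.5).

\item[(P3)] Lelong currents in a manifold are pseudomeromorphic (Corollary~2.16, applied to resolutions of the components).
\end{itemize}

Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ that vanishes near $0$ and is $1$ on $[1,\infty)$, and let
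$\tau\in\PM(X)$.

\begin{itemize}
\item[(P4)] If $s$ is a holomorphic section of a Hermitian line bundle, then $\chi(|s|^2/\e^2)\tau/s$ has a
pseudomeromorphic limit as $\e\to0$ (Proposition~2.9 and Lemma~2.6).

\item[(P5)] If the subvariety $Z$ is locally the zero set of a holomorphic tuple $f$, then
\[
\one_{X\setminus Z}\tau:=\lim_{\e\to0}\chi(|f|^2/\e^2)\tau
\]
exists, is independent of $f$, and is pseudomeromorphic. The current $\one_Z\tau:=\tau-\one_{X\setminus Z}\tau$ is
supported in $Z\cap\supp\tau$, and $\one_Z\one_{X\setminus Z}\tau=0$ (Section~2.2).

\item[(P6)] (Dimension principle.) A pseudomeromorphic $(*,q)$-current vanishes if it is supported in a subvariety of
codimension greater than $q$ (Proposition~2.4).
\end{itemize}

\subsection{Proper intersections in $\C^N$}\label{classical}

The proper intersection product in an open set $\Omega\subset\C^N$ is commutative and associative. A product of effective
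cycles is effective, and its support is the intersection of their supports.

Let $\phi$ be a smooth, nonnegative, radial $(N,N)$-form in $\C^N$ with integral $1$ and support in the closed unit ball, and
let $\phi_\e$ be its pullback under $w\mapsto w/\e$. For a cycle $A$ of codimension $\kappa$ in $\Omega$, the fiber integral
\begin{equation}\label{conv}
A_\e(z)=\int_{\zeta\in A}\phi_\e(z-\zeta)
\end{equation}
is the ordinary convolution of $[A]$ with this approximate identity. On any given relatively compact open subset of $\Omega$ it is,
for small $\e$, a smooth closed $(\kappa,\kappa)$-form that vanishes at distance greater than $\e$ from $|A|$. The classical
analytic description of the intersection product, \cite[\S16.2, p.~212]{Ch}, states that
\begin{equation}\label{chirka}
\lim_{\e\to0}A_\e\w[C]=[A\cdot C]
\end{equation}
for every cycle $C$ in $\Omega$ that intersects $A$ properly.

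\subsection{Representatives}\label{repr}

Let $Y\subset\Omega$ and let $A$ represent the nice cycle $\mu$. Then $A$ has the same codimension in $\Omega$ as $\mu$ has in
$Y$. By effectivity, and by \eqref{chirka} with $C=Y$,
\begin{equation}\label{approx}
|A|\cap Y=|\mu|,\qquad \lim_{\e\to0}A_\e|_Y=[\mu]\quad\text{as currents on }Y.
\end{equation}

Two nice cycles locally have representatives in a common embedding. Indeed, if $A$ represents $\mu$ for the embedding
$i\colon Y\to\Omega$, and $j\colon Y\to\Omega'$ is another embedding, then $A\times\Omega'$ represents $\mu$ for the embedding
$(i,j)$. It meets $Y$ in $|\mu|$, hence properly, and the multiplicities agree by \eqref{chirka}, since a regularization
\eqref{conv} of $A\times\Omega'$ is the pullback of a regularization of $A$.

Let $A_1,A_2$ in $\Omega$ represent properly intersecting cycles $\mu_1,\mu_2$ of codimensions $\kappa_1,\kappa_2$. The set
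\[
|A_1|\cap|A_2|\cap Y=|A_1|\cap|\mu_2|=|\mu_1|\cap|\mu_2|
\]
has pure dimension $n-\kappa_1-\kappa_2$. Thus $A_1$ intersects $\mu_2$ properly in $\Omega$. Moreover, $A_1$ intersects $A_2$ properly
near $Y$, since intersecting with $Y$ lowers dimensions by at most $N-n$. Hence \eqref{product} is a nice
cycle with representative $A_2\cdot A_1$ and support $|\mu_1|\cap|\mu_2|$, and
\begin{equation}\label{assoc}
\mu_2\cdot\mu_1=A_1\cdot(A_2\cdot Y)=A_1\cdot\mu_2,
\end{equation}
where the last two products are taken in $\Omega$. We need not know in advance that \eqref{product} is independent of the
embedding and the representatives. Theorem~\ref{main1}\,(iii) will be proved for every such choice, and its left-hand side involves none of them.

\section{Regularized cycles and pseudomeromorphic currents}\label{reg}

In this section $A$ is a cycle of codimension $\kappa$ in an open set $\Omega\subset\C^N$, $\U\Subset\Omega$ is a ball, and $Y$
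is any subvariety of $\U$ of pure dimension. Nothing is assumed about how $A$ meets $Y$.

The Bochner--Martinelli form
\[
B(w)=(2\pi i)^{-N}\,\partial\log|w|^2\w(\dbar\partial\log|w|^2)^{N-1}
\]
in $\C^N\setminus\{0\}$ is closed, is invariant under dilations and unitary maps, and has integral $1$ over each sphere centered
at $0$. The form $B_\e=\chi(|w|^2/\e^2)B$ is smooth in $\C^N$, and by these properties
\[
\phi_\e:=\dbar B_\e=\dbar\chi(|w|^2/\e^2)\w B
\]
is an approximate identity as in Section~\ref{classical}. From now on $A_\e$ is defined by this $\phi_\e$.

\begin{lma}\label{key}
If $\kappa\geq1$, then for small $\e>0$ there are smooth $(\kappa,\kappa-1)$-forms $v_\e$ in $\U$ such that
\begin{itemize}
\item[(a)] $\dbar v_\e=A_\e$;
\item[(b)] on each compact subset of $\U\setminus|A|$, $v_\e$ is independent of $\e$ when $\e$ is small enough;
\item[(c)] for each $\tau\in\PM(Y)$, the currents $v_\e\w\tau$ converge to a current in $\PM(Y)$ as $\e\to0$.
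\end{itemize}
\end{lma}

\begin{proof}
Choose a test function $\rho$ in $\Omega$ that is $1$ near $\overline\U$, and let
\[
b_\e(z)=\int_{\zeta\in A}\rho(\zeta)B_\e(z-\zeta).
\]
Since $[A]$ is closed, $\dbar$ commutes with the fiber integral. Recall that $B_\e(w)=B(w)$ for $|w|\ge\e$. If $\e$ is
smaller than the distance from $\U$ to $\supp(1-\rho)$, then in $\U$ we thus have
\[
\dbar b_\e=A_\e+h,\qquad h(z)=\int_{\zeta\in A}\dbar\rho(\zeta)\w B(z-\zeta).
\]
The $(\kappa,\kappa)$-form $h$ is smooth in $\U$ and independent of $\e$, and it is $\dbar$-closed since $A_\e$ is. As $\U$ is
a ball, $h=\dbar\gamma$ for a smooth $(\kappa,\kappa-1)$-form $\gamma$. Then $v_\e:=b_\e-\gamma$ satisfies (a). It also
satisfies (b), because $b_\e(z)$ does not depend on $\e$ once $\e$ is less than the distance from $z$ to $|A|$.

It remains to prove (c) with $b_\e$ in place of $v_\e$. Let $X=\C^N_\zeta\times Y_z$ and let $p\colon X\to Y$ be the projection. By
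Fubini's theorem for tensor products of currents,
\[
b_\e\w\tau=p_*\big(B_\e(z-\zeta)\w S\big),\qquad S:=\rho[A]\otimes\tau,
\]
and $S\in\PM(X)$ by (P3) and (P1). Put $w=z-\zeta$. The map $(\zeta,z)\mapsto(w,z)$ is an automorphism of $X$, so blowing up
the origin in $\C^N_w$ gives a modification $\pi\colon\widetilde X\to X$. On $\widetilde X$ the tuple $w$ is a section $s$ of the
tautological line bundle $L$, and $|s|=|w|$ in the natural metric. In a standard chart, where $w=s\cdot(1,t)$ with $t\in\C^{N-1}$,
\[
\pi^*B=(2\pi i)^{-N}\Big(\frac{ds}{s}+\partial\log(1+|t|^2)\Big)\w\big(\dbar\partial\log(1+|t|^2)\big)^{N-1}.
\]
Hence $\pi^*B=\beta/s$ for a smooth $L$-valued form $\beta$. By (P2), $S=\pi_*\sigma$ for some
$\sigma\in\PM(\widetilde X)$, and so
\[
B_\e(z-\zeta)\w S=\pi_*\Big(\beta\w\frac{\chi(|s|^2/\e^2)}{s}\,\sigma\Big).
\]
By (P4) and (P2) these currents converge to a current in $\PM(X)$. They are all supported in $\supp\rho\times Y$, on which
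$p$ is proper. We can therefore apply $p_*$ and pass to the limit, and (c) follows from (P1).
\end{proof}

\begin{cor}\label{limit}
For each $\tau\in\PM(Y)$, the currents $A_\e\w\tau$ converge to a current in $\PM(Y)$ with support in $|A|\cap Y$.
\end{cor}

\begin{proof}
If $\kappa=0$, then $A_\e$ is a constant in $\U$, independent of $\e$. Otherwise (a) gives
\[
A_\e\w\tau=\dbar(v_\e\w\tau)+v_\e\w\dbar\tau,
\]
and we apply (c) to $\tau$ and to $\dbar\tau$. The limit vanishes outside $|A|$ since $A_\e$ vanishes at distance greater
than $\e$ from $|A|$.
\end{proof}

\section{The intersection product of nice cycles}\label{nice}

Now $Y$ is again an arbitrary reduced space of pure dimension $n$. Given a nice cycle and a local representative $A$, we are in
the setting of Section~\ref{reg} after replacing $Y$ by its intersection with a small ball.

\begin{prop}\label{ext}
Let $\mu$ be a nice cycle of codimension $\kappa$, and let $a\in\PM(Y)$ have bidegree $(*,q-1)$ and be smooth outside a
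subvariety $Z$. Then the current $a\w[\mu]$ in $Y\setminus Z$ has a unique pseudomeromorphic extension to $Y$, denoted in
the same way, such that $\one_Z(a\w[\mu])=0$. If $\codim(Z\cap|\mu|)\ge\kappa+q$, then for any local representative $A$ of $\mu$,
\begin{equation}\label{leibniz}
a\w[\mu]=\lim_{\e\to0}A_\e\w a,\qquad \dbar(a\w[\mu])=\lim_{\e\to0}A_\e\w\dbar a.
\end{equation}
\end{prop}

\begin{proof}
By (P5), a pseudomeromorphic current that is annihilated by $\one_Z$ is determined by its restriction to $Y\setminus Z$. This
gives uniqueness, so local extensions glue and we may work locally.

By Corollary~\ref{limit} and \eqref{approx}, $T:=\lim_{\e\to0}A_\e\w a$ is pseudomeromorphic and supported in $|\mu|$. In
$Y\setminus Z$, where $a$ is smooth, \eqref{approx} shows that $T=a\w[\mu]$. Thus $\one_{Y\setminus Z}T$ is the required extension.

The current $\one_ZT$ has bidegree $(*,\kappa+q-1)$ and support in $Z\cap|\mu|$. Under the codimension assumption it vanishes
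by (P6), so the extension is $T$ itself. This is the first equality in \eqref{leibniz}. The second one follows since $A_\e$ is
closed and of even degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
(i) Let $A$ be a local representative of the nice cycle $\mu$ and take $v_\e$ from Lemma~\ref{key}. By (c) with $\tau=1$, the limit
$u=\lim_{\e\to0}v_\e|_Y$ exists and is pseudomeromorphic on $Y$. By (b) it is smooth outside $|A|\cap Y=|\mu|$. By (a) and
\eqref{approx}, $\dbar u=\lim_{\e\to0}A_\e|_Y=[\mu]$.

(ii) Apply Proposition~\ref{ext} with $\mu=\mu_1$, $a=u_2$, $Z=|\mu_2|$, and $q=\codim\mu_2$.

(iii) Since the intersection is proper, \eqref{leibniz} applies. Let $A$ be the representative $A_1$ of $\mu_1$ in \eqref{product}.
By \eqref{leibniz}, \eqref{chirka} with $C=\mu_2$, and \eqref{assoc},
\[
\dbar(u_2\w[\mu_1])=\lim_{\e\to0}A_\e\w[\mu_2]=[A\cdot\mu_2]=[\mu_2\cdot\mu_1].\qedhere
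\]
\end{proof}

\begin{remark}
That $\mu_2$ is nice was used only in the very last equality. Thus, if $\mu_2$ is any cycle with a good potential $u_2$, and
$\mu_1$ is a nice cycle that intersects it properly, then $\dbar(u_2\w[\mu_1])$ is the Lelong current of a cycle, given locally by
$A\cdot\mu_2$. This answers the question left open in \cite[Remark~3.5]{AS} in the case when $\mu_1$ is nice.
\end{remark}

\section{The global formula}\label{global}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\nu_0=Y$ and $\nu_k=\mu_k\cdot\nu_{k-1}$. By Section~\ref{repr} and induction, $\nu_{k-1}$ is a nice cycle with support
$|\mu_1|\cap\cdots\cap|\mu_{k-1}|$, and so it intersects $\mu_k$ properly. Proposition~\ref{ext} gives a global current
$a_k\w[\nu_{k-1}]$. If $A$ is a local representative of $\nu_{k-1}$, then by \eqref{leibniz} and
\eqref{chirka}--\eqref{assoc},
\begin{equation}\label{step}
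\dbar(a_k\w[\nu_{k-1}])=\lim_{\e\to0}A_\e\w([\mu_k]-\alpha_k)=[\nu_k]-\alpha_k\w[\nu_{k-1}].
\end{equation}
Each $\alpha_j=[\mu_j]-\dbar a_j$ is $\dbar$-closed. Since $Y$ is compact,
$\alpha_{k+1}\w\cdots\w\alpha_r\w\omega^{n-\kappa}$ is therefore a $\dbar$-closed test form, and the left-hand side of \eqref{step} vanishes on it.
It follows that
\[
\int_Y[\nu_k]\w\alpha_{k+1}\w\cdots\w\alpha_r\w\omega^{n-\kappa}
\]
has the same value for $k=0,\ldots,r$. The cases $k=r$ and $k=0$ are the two sides of \eqref{bezout}.
\end{proof}

\end{document}
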